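\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{An Archimedean Proof of Li's Bound for Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Li proved a lower bound for the norm of a modular polynomial at a pair of singular moduli, which shows that such a value is never a unit. We prove the same bound, for all discriminants, by estimating the complex conjugates directly. No formula of Gross--Zagier type is used. The argument also gives a bound that grows with the discriminants.
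\end{abstract}
\maketitle

\section{Introduction}
Write $\Hb$ for the upper half-plane, $\Gamma=\mathrm{PSL}_2(\Zb)$, and $\Fc$ for the standard fundamental domain. The $j$-function identifies $Y(1)=\Gamma\backslash\Hb$ with $\Cb$, and its values at CM points are the \textit{singular moduli}. Those of a given discriminant $d<0$ are algebraic integers and form one Galois orbit, whose size is the class number $h_d$ \cite[Theorem 11.1 and Prop.\ 13.2]{Cox}. Galois groups act on CM points through $j$.

For $m\ge1$, let $\Gamma_m$ be the set of integral $2\times 2$ matrices of determinant $m$, up to sign. The modular polynomial $\varphi_m\in\Zb[X,Y]$ satisfies
\begin{equation}\label{eq:modpol}
\varphi_m(X,j(w))=\prod_{\gamma\in\Gamma\backslash\Gamma_m}(X-j(\gamma w)).
\end{equation}
Let $\dd$ be the hyperbolic distance, and let $T_{m,\epsilon}\subset\Hb^2$ be the $\epsilon$-neighborhood of $\{(u,\gamma u):u\in\Hb,\ \gamma\in\Gamma_m\}$ in the product metric. The Legendre functions
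$$
Q_k(x)=\int_0^\infty\big(x+\sqrt{x^2-1}\cosh v\big)^{-k-1}dv\qquad(x>1,\ k\ge0)
$$
are positive, and decrease in both $x$ and $k$. The purpose of this note is to give a simpler proof of the main theorem of \cite{Li}.

\begin{thm}[Li]\label{thm:main}
Let $z_1,z_2\in Y(1)$ be CM points of arbitrary discriminants $d_1,d_2$, let $H$ be the composite of their ring class fields, and let $Z(W)\subset\Fc^2$ consist of the Galois conjugates of $(z_1,z_2)$. If $m\ge1$ and $\varphi_m(j(z_1),j(z_2))\ne0$, then for every $\epsilon>0$
$$
\log|\Nm_{H/\Qb}\,\varphi_m(j(z_1),j(z_2))|\ge|Z(W)\cap T_{m,\epsilon}|\cdot Q_2(\cosh(\sqrt2\epsilon)).
$$
\end{thm}

\begin{rmk}
We count $Z(W)$ with multiplicity, one point for each element of $\Gal(H/\Qb)$. This can only increase the right side. That side is positive for large $\epsilon$, so $\varphi_m(j(z_1),j(z_2))$ is never a unit.
\end{rmk}

Theorem \ref{thm:main} follows in a few lines from a statement about differences. Write $\delta(z,w)=\min_{\gamma\in\Gamma}\dd(z,\gamma w)$ for the distance on $Y(1)$.

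\begin{thm}\label{thm:diff}
Let $\Omega\subset Y(1)^2$ be the Galois orbit of a pair of distinct CM points of discriminants $d,d'$, and put $\Delta=\max\{|d|,|d'|\}$. Then
$$
\sum_{(z,w)\in\Omega}\log|j(z)-j(w)|\ge\sum_{(z,w)\in\Omega}\max\Big\{Q_2(\cosh\delta(z,w)),\ \log\frac{\sqrt\Delta}2\Big\}.
$$
\end{thm}

Cai \cite{Cai} obtained growing lower bounds for the norm when one of the points is fixed, and raised the problem of letting both vary. The second entry of the maximum gives such a bound.

\begin{cor}
In the notation of Theorem \ref{thm:main}, if $z_1\ne z_2$ then
$$
|\Nm_{H/\Qb}(j(z_1)-j(z_2))|\ge\big(\tfrac14\max\{|d_1|,|d_2|\}\big)^{[H:\Qb]/2}.
$$
\end{cor}

Li's proof compares the formulas of Gross--Zagier \cite{GZ} and Gross--Kohnen--Zagier \cite{GKZ}. For general discriminants it needs their extensions through regularized theta lifts, due to Schofer, Bruinier--Kudla--Yang and Bruinier--Ehlen--Yang. It also needs the signs of all the local Whittaker functions, and a comparison of toric and Galois orbits, with separate arguments for equal and for different CM fields.

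We use none of this. Our inputs are the limit formula \eqref{eq:CS} of Kronecker and Chowla--Selberg, the basic theory of Dirichlet $L$-functions, and Koebe's quarter theorem. The two CM fields are never compared. We do have to keep track of some constants, all of which can be checked on a pocket calculator.

Here is the idea. Up to a constant, the mean of $\log^+|j|$ over discriminant $-\Delta$ is at least $\frac32\log\Delta$ (Section \ref{sec:height}). The difference $j(z)-j(w)$ is small only when $z$ is near $w$, and it is smaller still near the zeros $i$ and $\rho=e^{\pi i/3}$ of $j'$ (Section \ref{sec:j}). The main observation is that the distance between CM points of discriminants $d,d'$ is $\gg(dd')^{-1/4}$ \emph{except for at most one value}, which few pairs attain (Section \ref{sec:dist}). For the other pairs, the nearness of $w$, the nearness of $i$ or $\rho$, and the term $Q_2$ each cost at most about $\frac12\log\Delta$. The mean $\frac32\log\Delta$ pays for all three.

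The plan of weighing the height of a singular modulus against its small conjugates is due to Habegger \cite{Hab} and Bilu--Habegger--K\"uhne \cite{BHK}. The latter used it, with computer searches for $\Delta<10^{15}$, to show that no singular modulus is a unit. We follow them in playing two height bounds against each other. Pointwise bounds for $j'$ and for differences of singular moduli appear in \cite{BFZ}, and Koebe's theorems are applied to $j$ in \cite{BMR}. Other sources are credited where they are used.

\section{Distances Between CM Points}\label{sec:dist}
It is convenient to measure distance on $Y(1)$ by
$$
t(z,w)=\tanh\frac{\delta(z,w)}2=\min_{\gamma\in\Gamma}\left|\frac{z-\gamma w}{z-\overline{\gamma w}}\right|.
$$
Let $z,w\in\Hb$ be the roots of primitive, positive definite, integral binary forms $[a,b,c]$ and $[a',b',c']$ of discriminants $d$ and $d'$. Direct computation gives the familiar formula
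\begin{equation}\label{eq:cosh}
\cosh\dd(z,w)=\frac n{\sqrt{dd'}},\qquad n=2ac'+2a'c-bb'\equiv dd'\pmod 2.
\end{equation}
The \textit{resultant} of the pair is the integer
\begin{equation}\label{eq:res}
M=(ac'-a'c)^2-(ab'-a'b)(bc'-b'c)=\frac{n^2-dd'}4.
\end{equation}
If $z$ and $w$ are inequivalent and $\dd(z,w)=\delta(z,w)$, then
\begin{equation}\label{eq:Mt}
1\le M=\frac{dd'\,t^2}{(1-t^2)^2},\qquad t=t(z,w).
\end{equation}

The next lemma is a crude version of the count of Venkov and Pall that underlies Linnik's basic lemma. The use of the tree comes from \cite[Appendix A]{ELMV}.

\begin{lemma}\label{lem:count}
Up to the diagonal action of $\Gamma$, at most $3.53\,M^{1/3}$ pairs $(z,w)\in\Hb^2$ have given discriminants $d,d'$ and given resultant $M\ge1$.
\end{lemma}

\begin{proof}
Let $\GL_2$ act on forms by $A|g=(A\circ g)/\det g$. This preserves discriminants and resultants. Fix one of the pairs, with forms $(A,A')$. The two points of any other pair are the same distance apart, so its forms are $(A|g,A'|g)$ for some $g\in\GL_2^+(\Rb)$. In terms of Gram matrices, the equation $A|g=C$ reads $g^{T}A=C\,\mathrm{adj}(g)$. This is linear in $g$ with rational coefficients, so we may take $g\in\GL^+_2(\Qb)$. The class of the pair depends only on the lattice $g\Zb^2$ up to scaling. Hence there are at most $\prod_pN_p$ classes, where $N_p$ is the number of lattices $g\Zb_p^2\subset\Qb_p^2$, up to scaling, for which $A|g$ and $A'|g$ are integral and primitive.

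Lattices in $\Qb_p^2$ up to scaling are the vertices of a $(p+1)$-regular tree. The vertices at distance $k$ from $L$ are the $\Zb_pv+p^kL$ with $v\in L$ primitive. In a basis of $L$ starting with $v$, passing to this vertex changes a form by
\begin{equation}\label{eq:move}
[a,b,c]\mapsto[p^{-k}a,b,p^kc].
\end{equation}
Let $\nu$ be maximal such that $p^\nu$ divides both forms at some vertex $L$. It is finite since $p^{4\nu}\mid M$. Let $S$ be the set of all such vertices, which is connected by \eqref{eq:move}. At a vertex of $S$, one of $p^{-\nu}A$ and $p^{-\nu}A'$ is non-zero modulo $p$, and so has at most two zeros in $\mathbb P^1(\mathbb F_p)$. That vertex therefore has at most two neighbors in $S$. If two vertices of $S$ are at distance $l$, then $p^{\nu+l}$ divides $a$ and $a'$ in a suitable basis, and $p^{4\nu+l}\mid M$ by \eqref{eq:res}. Thus $S$ is a path of length $l\le\mathrm{ord}_pM-4\nu$.

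If $\nu=0$, then $N_p\le l+1$. Suppose $\nu\ge1$. By \eqref{eq:move}, a vertex counted by $N_p$ has distance $k\ge\nu$ from $L$, and moving it $\nu$ steps towards $L$ brings it into $S$. Hence $N_p\le lp^\nu+(p+1)p^{\nu-1}\le(l+2)p^\nu$. In both cases
$$
N_p\le c_p\,p^{(l+4\nu)/3},\qquad c_p=\max_{k\ge0}\,(k+1)p^{-k/3}.
$$
Finally $c_p=1$ for $p>7$, and $c_2c_3c_5c_7=2\cdot\sqrt[3]3\cdot\frac2{\sqrt[3]5}\cdot\frac2{\sqrt[3]7}<3.53$.
\end{proof}

\begin{prop}\label{prop:close}
Let $\Omega\subset Y(1)^2$ be any set of pairs of distinct CM points of discriminants $d,d'$. Suppose that $0<\tau<1$ and
$dd'\tau^2/(1-\tau^2)^2\le B\le\sqrt{dd'}$. Then for every $\theta\ge\frac13$
$$
\sum_{(z,w)\in\Omega}\log^+\frac{\tau^2}{t(z,w)^2}\le\frac{1.3}\theta\,B^\theta,
$$
where $\log^+=\max\{0,\log\}$.
\end{prop}

\begin{proof}
Lift each pair with $t=t(z,w)<\tau$ to $\Hb^2$ so that $\dd=\delta$. By \eqref{eq:Mt} we have $1<\tau^2/t^2\le B/M$, so $M<\sqrt{dd'}$. The integer $n$ has fixed parity, and raising it by $2$ raises $M$ by $n+1>\sqrt{dd'}$. So all these pairs have the same $M$. By Lemma \ref{lem:count}, the sum is at most $3.53\,M^\theta\log(B/M)\le3.53\,B^\theta/(e\theta)$.
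\end{proof}

\section{Imaginary Parts of CM Points}\label{sec:height}
For $z\in\Fc$, write $y=\Im z$ and $q=e^{2\pi iz}$. Since $|q|\le e^{-\pi\sqrt3}$, the product $\eta^{24}=q\prod_{k\ge1}(1-q^k)^{24}$ gives
\begin{equation}\label{eq:eta}
\big|\,24\log|\eta(z)|+2\pi y\,\big|<0.105.
\end{equation}
Let $Y_d$ be the mean of $2\pi y$ over the CM points in $\Fc$ of discriminant $d=-\Delta$.

\begin{prop}\label{prop:height}
We have
$$
Y_d\ge\pi\sqrt3+\frac{\pi\sqrt\Delta-\pi\sqrt3}{h_d}\qquad\text{and}\qquad Y_d\ge\frac32\log\Delta.
$$
\end{prop}

Bounds of the second kind go back to Colmez \cite{Col}, and \cite[Prop.\ 4.3]{BHK} has the coefficient $3/\sqrt5$. To reach $3/2$ we use the kernel $1/\cosh$, known from the discriminant bounds of Odlyzko, Serre and Poitou \cite{Poi}.

\begin{proof}
One point has $y=\sqrt\Delta/2$ and all have $y\ge\sqrt3/2$. This is the first bound.

For the second, write $d=-f^2\Delta_0$, where $-\Delta_0$ is a fundamental discriminant with character $\chi$. Let $U$ be the mean of $-\log(y|\eta(z)|^4)$ over the same points, and let $\gamma_0$ be Euler's constant. Then
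\begin{equation}\label{eq:CS}
U=\frac12\log\Delta_0+\frac{L'}L(1,\chi)+\log2-\gamma_0+\sum_{p^n\|f}(n-e_p)\log p,
\end{equation}
where $e_p=\frac{1-\chi(p)}{p-\chi(p)}(1+p^{-1}+\dots+p^{1-n})$. For $f=1$ this is Kronecker's limit formula summed over the ideal classes. In general it is the Chowla--Selberg formula for orders \cite{Kan,NT}, written in terms of $L'/L$.

Put $\psi=\Gamma'/\Gamma$, and let
$$
F(s)=\frac12\log\frac{\Delta_0}\pi+\frac12\psi\Big(\frac{s+1}2\Big)+\frac{L'}L(s,\chi)=-F(1-s)
$$
be the logarithmic derivative of the completed $L$-function. Integrate $\pi F(s)/\sin\pi s$ around the strip $-\frac12\le\Re s\le\frac32$. This is allowed because $F(s)=O(\log^2|s|)$ on suitable horizontal segments \cite[\S19]{Dav}. The two sides contribute equally, and the residues at $0$ and $1$ are both $-F(1)$. Therefore
$$
2F(1)=\int_\Rb\frac{F(\frac32+iv)}{\cosh\pi v}\,dv+\sum_\omega\frac\pi{\sin\pi\omega},
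$$
where $\omega$ runs over the non-trivial zeros of $L(s,\chi)$. Each term of the sum has non-negative real part, since $0\le\Re\omega\le1$. We also have $\Re\psi(\frac54+iv)\ge\psi(\frac54)$ and $\int_\Rb k^{-iv}\,dv/\cosh\pi v=2\sqrt k/(k+1)$. Hence
\begin{equation}\label{eq:F1}
F(1)\ge\frac14\log\frac{\Delta_0}\pi+\frac14\psi\Big(\frac54\Big)-\sum_{k\ge2}\frac{\chi(k)\Lambda(k)}{k(k+1)},
\end{equation}
with $\Lambda$ the von Mangoldt function. Here $\psi(\frac54)=-0.2274\ldots$ and
$$
\sum_{k\ge2}\frac{\Lambda(k)}{k(k+1)}\le-\frac{\zeta'}\zeta(2)-\sum_{k=2}^5\frac{\Lambda(k)}{k^2(k+1)}<0.570-0.107=0.463.
$$

Next, $e_p\le n/2$ unless $p=2$ and $\chi(2)=-1$. In that case $e_2\le n/2+1/6$, and the loss of $\frac16\log2$ is made up by the favorable sign of the term $k=2$ in \eqref{eq:F1}. As $\psi(1)=-\gamma_0$, formulas \eqref{eq:CS} and \eqref{eq:F1} give
$$
U\ge\frac14\log(16\pi\Delta)+\frac14\psi\Big(\frac54\Big)-\frac{\gamma_0}2-0.463>\frac14\log\Delta+0.17.
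$$
By \eqref{eq:eta}, $Y_d\ge6U+6\log(\sqrt3/2)-0.105>6U-0.97$, and the second bound follows.
\end{proof}

\section{The $j$-Function Near a CM Point}\label{sec:j}
The derivative of $j$ has a simple zero at $i$ and a double zero at $\rho$. We need this in a quantitative form.

\begin{lemma}\label{lem:deriv}
If $z\in\Fc$ is not equivalent to $i$ or $\rho$, then
$$
2y|j'(z)|\ge5.8\,e^{2\pi y}\Big(1+\max\Big\{\frac1{24\,t(z,i)},\frac1{144\,t(z,\rho)^2}\Big\}\Big)^{-1}.
$$
\end{lemma}

\begin{proof}
By symmetry we may assume $0\le\Re z\le\frac12$. The Eisenstein series $E_4=1+240\sum\sigma_3(k)q^k$ and $E_6=1-504\sum\sigma_5(k)q^k$ vanish at $q_\rho=-e^{-\pi\sqrt3}$ and $q_i=e^{-2\pi}$ respectively. Put $\alpha=|1-q/q_\rho|$ and $\beta=|1-q/q_i|$. Subtracting from each series its value at the zero, term by term, we get
\begin{align*}
|E_4(z)|&\ge240\,|q-q_\rho|\Big(1-\sum_{k\ge2}k\sigma_3(k)|q_\rho|^{k-1}\Big)\ge0.956\,\alpha,\\
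|E_6(z)|&\ge504\,|q-q_i|\Big(1-\sum_{k\ge2}k\sigma_5(k)|q_\rho|^{k-1}\Big)\ge0.657\,\beta,
\end{align*}
the two sums being less than $0.08$ and $0.301$. Now $j'=-2\pi iE_4^2E_6/\eta^{24}$ and $2y\ge\sqrt3$, so \eqref{eq:eta} gives $2y|j'(z)|\ge5.8\,e^{2\pi y}\alpha^2\beta$.

Let $\lambda=q_\rho/(q_\rho-q_i)=0.6988\ldots$ and $\mu=1-\lambda$. The identity $\lambda(1-q/q_\rho)+\mu(1-q/q_i)=1$ shows that $\lambda\alpha+\mu\beta\ge1$. So $\alpha\ge1$ or $\beta\ge1$, and
\begin{equation}\label{eq:partial}
\frac1{\alpha^2\beta}\le\frac\lambda{\alpha\beta}+\frac\mu{\alpha^2}\le\frac{\lambda^2}\beta+\frac{\lambda\mu}\alpha+\frac\mu{\alpha^2},\qquad\lambda^2+\lambda\mu+\mu=1.
\end{equation}
The power series of the logarithm gives $|1-e^\xi|\ge1-e^{-|\xi|}$ for $|\Im\xi|\le\pi$. With $u=2\pi|z-i|$ and $v=2\pi|z-\rho|$, it follows that
$$
\frac1\beta\le1+\frac1u,\qquad\frac1{\alpha^2}\le1+\frac{2e^v}{(e^v-1)^2}\le1+\frac2{v^2},\qquad\frac1\alpha\le1+\frac1{v^2}.
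$$
By \eqref{eq:partial}, $1/(\alpha^2\beta)$ is at most $1+1/(2u)$ if $\alpha\ge1$, and at most $1+0.82/v^2$ if $\beta\ge1$. Finally $|z+i|^2\ge2+\sqrt3$ and $|z-\bar\rho|^2\ge3$, so $u\ge12\,t(z,i)$ and $v^2\ge12\pi^2\,t(z,\rho)^2$. Since $12\pi^2/0.82>144$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:koebe}
Let $z\in\Fc$ be a CM point of discriminant $-\Delta<-4$, and let $w\ne z$ be any point of $Y(1)$. Put $r=\sqrt{\Delta+1}-\sqrt\Delta$ and $t_r=\min\{r,t(z,w)\}$. Then
$$
|j(z)-j(w)|\ge\frac{1.45\,t_r\,e^{2\pi y}}{1+1/(24r)}\,\min\Big\{1,\frac{6\,t(z,\rho)^2}r\Big\}.
$$
\end{prop}

\begin{proof}
The point $z$ has trivial stabilizer in $\Gamma$. For $\gamma\ne1$, the pair $(z,\gamma z)$ therefore has $n\ge\Delta+2$ in \eqref{eq:cosh}, which means
$$
\sinh\frac{\dd(z,\gamma z)}2\ge\frac1{\sqrt\Delta}=\frac{2r}{1-r^2}.
$$
In the coordinate $\xi=(u-z)/(u-\bar z)$ of $u\in\Hb$, the disc $|\xi|<r$ is thus disjoint from its translates, and $j$ is injective on it. In particular $j'$ has no zero there, so $t(z,i)\ge r$.

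Koebe's quarter theorem says that if $g$ is holomorphic and injective on $|\xi|<R$, then its image contains the open disc of radius $R|g'(0)|/4$ around $g(0)$. On $|\xi|<t_r$ the function $j$ omits the value $j(w)$. Hence $|j(z)-j(w)|\ge\frac14t_r\cdot2y|j'(z)|$, and we apply Lemma \ref{lem:deriv}.
\end{proof}

\section{Proofs of Theorems \ref{thm:diff} and \ref{thm:main}}
For $t=\tanh(\delta/2)$, the standard closed forms of $Q_0$ and $Q_2$ read
\begin{equation}\label{eq:Q}
Q_0(\cosh\delta)=\log\frac1t,\qquad Q_2(\cosh\delta)=\Big(1+\frac{6t^2}{(1-t^2)^2}\Big)\log\frac1t-\frac32\cosh\delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
By symmetry we may assume $\Delta=|d|\ge|d'|$. The singular moduli of discriminant at least $-20$ are classical. They are
$$
0,\quad12^3,\quad-15^3,\quad20^3,\quad-32^3,\quad2\cdot30^3,\quad66^3,\quad-96^3,
$$
together with $(-191025\pm85995\sqrt5)/2$ and $632000\pm282880\sqrt5$. Any two differ by more than $500$. If $\Delta\le20$, then \eqref{eq:Mt} gives $t(z,w)>1/21$, so $Q_2\le Q_0<\log21$ and the theorem holds term by term.

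Now let $\Delta\ge23$, and take $r$ and $t_r$ as in Prop.\ \ref{prop:koebe}. Then $r<0.1032$ and $2\sqrt\Delta<1/r<2.022\sqrt\Delta$. For $t\le0.1032$ we have $6t^2(1-t^2)^{-2}\log(1/t)<0.15$. Since $Q_2$ is decreasing and $1.35<\log4$, it follows from \eqref{eq:Q} that
$$
\max\Big\{Q_2(\cosh\delta(z,w)),\ \log\frac{\sqrt\Delta}2\Big\}\le\log\frac1{t_r}-1.35.
$$
So it is enough to show that
$$
\Phi(z,w)=\log|j(z)-j(w)|+\log t_r+1.35
$$
has non-negative mean over $\Omega$. The bound on $1/r$ gives
$$
\frac{1.45\,e^{1.35}\,r^2}{1+1/(24r)}\ge\frac{16}{\Delta(\sqrt\Delta+12)},
$$
and so, by Prop.\ \ref{prop:koebe},
\begin{equation}\label{eq:Phi}
\Phi(z,w)\ge2\pi y-\log\frac{\Delta(\sqrt\Delta+12)}{16}-\log^+\frac{r^2}{t(z,w)^2}-\log^+\frac{r/6}{t(z,\rho)^2}.
\end{equation}

As $(z,w)$ runs over $\Omega$, the point $z$ runs equally often through each CM point of discriminant $d$. In particular $|\Omega|\ge h_d$. We apply Prop.\ \ref{prop:close} twice:
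\begin{itemize}
\item to $\Omega$, with $\tau=r$, $B=|d'|/4$ and $\theta=\frac13$;
\item to the $h_d$ pairs $(z,\rho)$, with $\tau^2=r/6$, $B=0.26\sqrt\Delta$ and $\theta=\frac23$.
\end{itemize}
The two $\log^+$ terms in \eqref{eq:Phi} then have means at most $2.5\,\Delta^{1/3}/h_d$ and $0.8\,\Delta^{1/3}/h_d$. It remains to prove
\begin{equation}\label{eq:final}
Y_d-\frac{3.3\,\Delta^{1/3}}{h_d}\ge\log\frac{\Delta(\sqrt\Delta+12)}{16}.
\end{equation}

Put $x=\Delta^{1/6}$, $a=\pi\sqrt3$ and $\kappa=3.3x^2/(\pi x^3-a)$. Then $\kappa<1$ because $\Delta\ge23$. By the first bound of Prop.\ \ref{prop:height}, the left side of \eqref{eq:final} is at least
$$
a+(1-\kappa)(Y_d-a).
$$
This is at least $a>\log216$, which settles the case $\Delta\le144$. For $\Delta>144$ we have $\kappa\le1.23/x$, and the second bound gives $Y_d\ge9\log x>a$. The left side of \eqref{eq:final} is then at least $9\log x-1.23(9\log x-a)/x$. The right side is at most $9\log x+2.3/x-\log16$, since $\log(1+12/x^3)\le12/x^3\le2.3/x$. Their difference is at least
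$$
\log16-\frac{11.07\log x-4.39}x\ge\log16-11.07\,e^{-1-4.39/11.07}>2.77-2.74,
$$
where we maximized the fraction over all $x>0$. This proves \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the pairs $(z,\gamma w)\in Y(1)^2$ with $(z,w)\in Z(W)$ and $\gamma\in\Gamma\backslash\Gamma_m$, counted with multiplicity. Since $\varphi_m$ has rational coefficients, \eqref{eq:modpol} shows that this family is a sum of Galois orbits. Each pair consists of two CM points, which are distinct because the norm is non-zero. Applying Theorem \ref{thm:diff} to each orbit gives
$$
\log|\Nm_{H/\Qb}\,\varphi_m(j(z_1),j(z_2))|\ge\sum_{(z,w)\in Z(W)}\ \sum_{\gamma\in\Gamma\backslash\Gamma_m}Q_2(\cosh\delta(z,\gamma w)).
$$
We finish with the triangle inequality, as in \cite{Li}. If $(z,w)\in T_{m,\epsilon}$, then $\dd(z,u)^2+\dd(w,gu)^2\le\epsilon^2$ for some $u\in\Hb$ and $g\in\Gamma_m$. For $\gamma=mg^{-1}\in\Gamma_m$ we get
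$$
\delta(z,\gamma w)\le\dd(z,u)+\dd(gu,w)\le\sqrt2\epsilon.
$$
So each point of $Z(W)\cap T_{m,\epsilon}$ contributes at least $Q_2(\cosh(\sqrt2\epsilon))$ to the double sum, all of whose terms are positive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFZ}
Yu.~Bilu, B.~Faye, and H.~Zhu, \emph{Separating singular moduli and the primitive element problem}, arXiv:1903.07126.

\bibitem{BHK}
Yu.~Bilu, P.~Habegger, and L.~K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. IMRN (2020), no.~24, 10005--10041.

\bibitem{BMR}
J.~I. Burgos Gil, R.~Menares, and J.~Rivera-Letelier, \emph{On the essential minimum of Faltings' height}, arXiv:1609.00071.

\bibitem{Cai}
Y.~Cai, \emph{Bounding the difference of two singular moduli}, arXiv:2003.07204.

\bibitem{Col}
P.~Colmez, \emph{Sur la hauteur de Faltings des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Compositio Math. \textbf{111} (1998), 359--368.

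\bibitem{Cox}
D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{Dav}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, New York, 2000.

\bibitem{ELMV}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. \textbf{58} (2012), 249--313.

\bibitem{GKZ}
B.~Gross, W.~Kohnen, and D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{GZ}
B.~Gross and D.~Zagier, \emph{On singular moduli}, J. Reine Angew. Math. \textbf{355} (1985), 191--220.

\bibitem{Hab}
P.~Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory \textbf{9} (2015), 1515--1524.

\bibitem{Kan}
M.~Kaneko, \emph{A generalization of the Chowla--Selberg formula and the zeta functions of quadratic orders}, Proc. Japan Acad. Ser. A \textbf{66} (1990), 201--203.

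\bibitem{Li}
Y.~Li, \emph{Singular units and isogenies between CM elliptic curves}, Compos. Math. \textbf{157} (2021), 1022--1035; arXiv:1810.13214.

\bibitem{NT}
Y.~Nakkajima and Y.~Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. \textbf{419} (1991), 119--124.

\bibitem{Poi}
G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), exp.~6.

\end{thebibliography}
\end{document}
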